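\documentclass[11pt,a4paper,reqno]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newenvironment{example}{\begin{ex}\rm}{\hfill$\triangle$\end{ex}}

\newcommand{\di}{{\mathrm d}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}
\begin{center}
{\LARGE\bf Tri-polynomials as generating families:\\[4pt] a short proof of the mirror theorem for $\PP^1_{p,q,r}$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

\begin{abstract}
We give a short proof of Rossi's theorem that, for $\frac1p+\frac1q+\frac1r>1$, the orbifold quantum cohomology of $\PP^1_{p,q,r}$ is isomorphic to the Frobenius manifold of tri-polynomials $-xyz+P_1(x)+P_2(y)+P_3(z)$. We show that the spectrum of the big quantum ring is an open subset of an affine space, and we obtain the tri-polynomial by integrating a closed $1$-form on it. The argument treats all triples together, evaluates a single Gromov-Witten invariant of positive degree, and uses no reconstruction theorem. Flatness and potentiality on the side of tri-polynomials are among its conclusions.
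\end{abstract}

\section*{Introduction}

Mirror symmetry in genus $0$ identifies two Frobenius manifolds \cite{D}, one built from rational curves in a target space and the other from the critical points of a family of functions. Let the target be $\PP^1_{p,q,r}$, the projective line with three orbifold points of orders $p,q,r\geq1$. When its Euler characteristic is positive, the mirror family is the space $M_{p,q,r}$ of tri-polynomials
$$F(x,y,z)=-xyz+P_1(x)+P_2(y)+P_3(z),\qquad (\deg P_1,\deg P_2,\deg P_3)=(p,q,r),$$
with the product of the Jacobian algebra and the residue pairing (the normalizations are recalled in Section \ref{tri}). The purpose of this paper is to give a new proof of the main theorem of \cite{R}.

\begin{thm}\label{mirror}
Let $p,q,r$ be positive integers with $\frac1p+\frac1q+\frac1r>1$. Then $M_{p,q,r}$ is a Frobenius manifold, and there is an isomorphism of Frobenius manifolds
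$$M_{p,q,r}\cong QH^*_{\mathrm{orb}}(\PP^1_{p,q,r}).$$
It is given by a graded polynomial automorphism of $\C^{p+q+r-2}\times\C^*$ which preserves the last coordinate.
\end{thm}

When one of the orders is $1$ this is due to Milanov and Tseng \cite{MT}. Rossi \cite{R} handles the series $(2,2,r)$ by constructing flat coordinates, computing the quantum product along a two-parameter family, and finding there a point at which Dubrovin's reconstruction theorem applies. He settles the three remaining triples by explicit computation. Ishibashi, Shiraishi and Takahashi later gave a proof in two steps. In \cite{IST1} they show, by a case analysis of the WDVV equations, that six conditions characterize the Gromov-Witten potential. In \cite{IST2} they find a primitive form for tri-polynomials, using the Gauss-Manin connection and the higher residue pairings, and verify the six conditions for it. Their method also reaches triples outside our range \cite{ST}. Amorim, Cho, Hong and Lau \cite{ACHL} use Lagrangian Floer theory to identify the big quantum ring with the Jacobian ring of a disc potential.

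\vspace{0.5cm}

The proofs in \cite{R} and \cite{IST1,IST2} construct two Frobenius manifolds and then compare them through a uniqueness theorem. Here we start from quantum cohomology alone and produce the tri-polynomial from it. Let $X_1,X_2,X_3$ be the twisted classes of lowest degree at the three points, let $t_1,t_2,t_3$ be the dual coordinates, and let $Q$ be the Novikov variable. The identity map of $\PP^1_{p,q,r}$ contributes $Qt_1t_2t_3$ to the potential, so that
$$Q^{-1}X_2X_3=t_1+pX_1^{p-1}+\ldots$$
and similarly for the other two products. These relations can be solved for the $t_i$. Hence the $X_i$ can replace the $t_i$ as coordinates on the spectrum of the quantum ring. This spectrum is Lagrangian, so the relations are the critical point equations of a function, and elementary substitutions turn that function into a tri-polynomial. The metrics are then matched by expanding a $3\times3$ determinant.

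Several of these ideas are well known. The Lagrangian property of the spectrum goes back to Givental and Kim \cite{GK} and Audin \cite{Au}, and generating families are a classical tool \cite{AGV}. Hertling \cite[Theorem 5.6]{H} showed that irreducible germs of generically semisimple $F$-manifolds with smooth spectrum come from hypersurface singularities. Closest to our method is the work of Cruz Morales, Mellit, Perrin and Smirnov \cite{CMPS}, who prove that the big quantum ring of $\mathrm{IG}(2,2n)$ is regular, deduce generic semisimplicity, and apply Hertling's theorem. What we add is that for $\PP^1_{p,q,r}$ the grading makes the construction global and explicit enough to recognize both the function and the metric. None of the results just mentioned is used in the proof.

\section{Gromov-Witten invariants of $\PP^1_{p,q,r}$}

We write $(a_1,a_2,a_3)=(p,q,r)$ and
$$\chi=\frac1{a_1}+\frac1{a_2}+\frac1{a_3}-1>0,\qquad \mu=a_1+a_2+a_3-1,\qquad I=\{i:a_i\geq2\}.$$
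Whenever $i,j,k$ occur together, they are a permutation of $1,2,3$. Cohomological degrees are complex degrees. We first list the standard facts that we take from \cite{CR,CR1,AGrV}.

The orbifold cohomology of $\PP^1_{p,q,r}$ has a basis of $\mu$ elements. These are the unit $1$, the point class $\omega$, of degree $1$, and the twisted classes $\phi_{i,l}$, $1\leq l<a_i$, of degree $l/a_i$, supported at the $i$-th point $\mathfrak p_i$. The nonzero Poincar\'e pairings are
$$\eta(1,\omega)=1,\qquad \eta(\phi_{i,l},\phi_{i,a_i-l})=1/a_i,$$
and for $i\in I$ the Chen-Ruan product satisfies
\begin{equation}\label{cup}
\phi_{i,1}^{\,l}=\phi_{i,l}\quad(1\leq l<a_i),\qquad a_i\,\phi_{i,1}^{\,a_i}=\omega.
\end{equation}
Let $t_0,\tau,t_{i,l}$ be the coordinates dual to $1,\omega,\phi_{i,l}$. We write $\phi_\nu$, $t_\nu$, $\partial_\nu$ for an arbitrary basis element, its coordinate and the corresponding derivative. Put $Q=\mathrm e^\tau$ and $t=(t_0,t_{i,l})$, and call $t_{i,1},\ldots,t_{i,a_i-1}$ the \emph{$i$-th group} of variables. The ring $R=\C[t,Q]$ is graded by
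$$\deg t_0=1,\qquad \deg t_{i,l}=1-l/a_i,\qquad \deg Q=\chi,$$
and all these degrees are positive.

By the string and divisor equations, the genus $0$ potential has the form
\begin{equation}\label{potential}
\Phi=\frac12t_0^2\tau+\frac{t_0}2\sum_{i,l}\frac{t_{i,l}\,t_{i,a_i-l}}{a_i}+\sum_{i\in I}\Phi_{0,i}+\sum_{n\geq1}Q^n\Phi_n,
\end{equation}
where the $\Phi_n$ depend only on the $t_{i,l}$. The term $\Phi_{0,i}$ counts constant maps to $\mathfrak p_i$, and depends only on the $i$-th group. By the dimension formula $\Phi_{0,i}$ and $Q^n\Phi_n$ are homogeneous of degree $2$, so the last two sums lie in $R$. The quantum product is
\begin{equation}\label{product}
\phi_\kappa\phi_\nu=\nabla(\partial_\kappa\partial_\nu\Phi),\qquad \nabla f:=\frac{\partial f}{\partial\tau}\,1+\frac{\partial f}{\partial t_0}\,\omega+\sum_{i,l}a_i\frac{\partial f}{\partial t_{i,l}}\,\phi_{i,a_i-l}.
\end{equation}
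It makes $H=H^*_{\mathrm{orb}}(\PP^1_{p,q,r})\otimes R$ a commutative, associative, graded $R$-algebra, which reduces to the Chen-Ruan ring at $t=0$, $Q=0$. The Frobenius manifold $QH^*_{\mathrm{orb}}(\PP^1_{p,q,r})$ is
$$N=\operatorname{Spec}R[Q^{-1}]=\C^{\mu-1}\times\C^*,$$
with $\partial_\nu$ identified with $\phi_\nu$. It carries this product, the metric $\eta$, and the Euler vector field which generates the grading of $R$.

\vspace{0.5cm}

The next lemma is all we need to know about nonconstant curves. Its first part comes from the usual Riemann-Roch selection rule, which is also used in \cite{MT,R}.

\begin{lemma}\label{degone}
For each $i$, the polynomial $\Phi_1$ is homogeneous of degree $1-1/a_i$ in the $i$-th group of variables. The coefficient of $\prod_{i\in I}t_{i,1}$ in $\Phi_1$ is $1$.
\end{lemma}
\begin{proof}
The degree of a line bundle on a twisted curve is congruent modulo $\mathbb Z$ to the sum of its ages at the markings \cite[Theorem 7.2.1]{AGrV}. The pull-back of $\mathcal O(\mathfrak p_i)$ by a stable map of degree $1$ has degree $1/a_i$. Its age is $l/a_i$ at a marking of type $\phi_{i,l}$, and $0$ at all other markings. Hence the degree $\delta_i\geq0$ of a monomial of $\Phi_1$ in the $i$-th group is congruent to $-1/a_i$, and so $\delta_i\geq1-1/a_i$. Since $\sum\delta_i=2-\chi=\sum(1-1/a_i)$, equality holds for every $i$.

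Now consider a genus $0$ stable map of degree $1$ with one marking of type $\phi_{i,1}$ for each $i\in I$. A contracted tree of components would carry two markings with the same image, so there is none. The map is therefore an isomorphism on coarse curves and, being representable, is the identity of $\PP^1_{p,q,r}$. This map has no automorphisms and is unobstructed, as $H^1(T\PP^1_{p,q,r})=0$. So it contributes $1$.
\end{proof}

\section{The spectrum of the quantum ring}

In this section we find global coordinates on the spectrum of $H[Q^{-1}]$. In order to treat points of order $1$ along with the others, we put
$$X_i=\phi_{i,1},\quad t_i=t_{i,1}\quad\text{if }i\in I,\qquad\qquad X_i=\omega,\quad t_i=1\quad\text{if }i\notin I.$$
In both cases $\deg X_i=1/a_i$ and $\deg t_i=1-1/a_i$. Let $t'$ denote the variables $t_0$ and $t_{i,l}$ with $l\geq2$. Let
$$B=\C[X_1,X_2,X_3,t',Q]\subset H$$
be the graded subring generated by these elements, and define in $H[Q^{-1}]$
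$$Y_i=Q^{-1}X_jX_k,\qquad W=Q^{-1}X_1X_2X_3=X_iY_i.$$
Their degrees are $1-1/a_i$ and $1$ respectively.

\begin{lemma}\label{modQ}
\begin{itemize}
\item[a)] Every $\phi_{i,l}$ lies in $B+QH$.
\item[b)] We have $Y_i\in H$ and $Y_i-t_i\in B+QH$. At $t=0$, $Q=0$ the element $Y_i$ reduces to $a_iX_i^{a_i-1}$. If $i\notin I$, then $Y_i=1$.
\item[c)] We have $\omega-W\in QH$. If $|I|<3$, then $W=\omega$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $i\in I$. Modulo $Q$, the derivative $\partial\Phi/\partial t_i$ depends only on $t_0$ and the $i$-th group. So (\ref{product}) gives
\begin{equation}\label{arm}
X_iH\subset R\,\omega+\sum_lR\,\phi_{i,l}+QH.
\end{equation}
For the same reason, using (\ref{cup}) and the grading,
$$X_i\phi_{i,l-1}\equiv\phi_{i,l}+\sum_{1\leq m<l}c_m\phi_{i,m}\pmod{QH},\qquad 2\leq l<a_i,$$
where $c_m$ is a polynomial in the $i$-th group. Its degree $(l-m)/a_i$ is less than $\deg t_i$, so $c_m\in\C[t']$. Induction on $l$ proves a).

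For any $i$, apply to $\Phi$ the derivatives along $X_j$ and $X_k$. They kill all the terms of (\ref{potential}) except the last sum. By Lemma \ref{degone}, if $j\in I$, a monomial of $\Phi_1$ that contains $t_j$ has no further factor from the $j$-th group. If $j\notin I$, that group is empty and the derivative along $X_j$ is $Q\partial_Q$. The same holds for $k$. The result is therefore $Q(t_i+g_i)$ modulo $Q^2$, where $g_i$ is a polynomial of degree $1-1/a_i$ in the $t_{i,l}$ with $l\geq2$, and $g_i=0$ if $i\notin I$. By (\ref{product}) we get $Y_i\in H$. For $i\notin I$ we get $Y_i\equiv1$ modulo $QH$, and so $Y_i=1$ because its degree is $0$. For $i\in I$ we get
$$Y_i\equiv t_i+g_i+a_i\phi_{i,a_i-1}+a_i\sum_{l\geq2}\frac{\partial g_i}{\partial t_{i,l}}\,\phi_{i,a_i-l}\pmod{QH},$$
where $g_i$ and its first derivatives have positive degree. Together with a) and (\ref{cup}), this proves b).

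If some $i$ is not in $I$, then $W=X_iY_i=\omega$. Otherwise apply (\ref{arm}) to $W=X_1Y_1=X_2Y_2$. It gives $W\equiv c\,\omega$ modulo $QH$, where $c$ has degree $0$ and so is a constant. By b) and (\ref{cup}), $c=1$.
\end{proof}

The grading now removes the error terms.

\begin{prop}\label{coordinates}
The ring $B$ contains $\phi_{i,l}$, $Y_i-t_i$ and $\omega-W$, and $B[Q^{-1}]=H[Q^{-1}]$. Moreover $B$ is a polynomial ring in the $\mu$ variables
$$X_i\ (i\in I),\qquad t',\qquad v,$$
where $v=Q$ if $|I|=3$ and $v=\omega$ if $|I|<3$.
\end{prop}
\begin{proof}
By Lemma \ref{modQ}, the subring $B[Y_1,Y_2,Y_3]+QH$ contains $t$, $Q$ and every $\phi_\nu$, so it equals $H$. As $\deg Q>0$, induction on the degree gives $H=B[Y_1,Y_2,Y_3]$. Since $QY_i\in B$, it follows that $H[Q^{-1}]=B[Q^{-1}]$.

Each $Y_i$ either equals $1$ or has degree at least $1/2$. So a homogeneous $h\in H$ of degree less than $1$ lies in $B+\sum BY_i$, and then $Qh\in B$. Hence every homogeneous element of $B+QH$ of degree at most $1$ lies in $B$. This applies to $\phi_{i,l}$, $Y_i-t_i$ and $\omega-W$.

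The $\mu$ listed elements generate $B$, because for $i\notin I$ we have $X_i=\omega$ and $Q=X_jX_k$. The ring $B[Q^{-1}]=H[Q^{-1}]$ is finite and free over $R[Q^{-1}]$, so it has Krull dimension $\mu$. Therefore these generators satisfy no relation.
\end{proof}

Thus $L=\operatorname{Spec}H[Q^{-1}]$ is a Zariski open subset of $\C^\mu$, and the $\phi_\nu$ are functions on it. The map $L\to N$ is finite, and its fibres are the spectra of the tangent algebras of $N$.

\begin{lemma}\label{closed}
The quantum product is semisimple on a dense open subset of $N$, and the $1$-form $\theta=\sum_\nu\phi_\nu\,\di t_\nu$ on $L$ is closed.
\end{lemma}
\begin{proof}
By generic smoothness, $L\to N$ is an unramified covering over a nonempty Zariski open set. This gives the first claim. The preimage of that set is dense in $L$, so it suffices to prove the second claim on a local sheet of the covering.

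The sheets correspond to the primitive idempotents, which form an $\eta$-orthogonal basis. Rescale the idempotent of the chosen sheet to a vector field $u$ with $\eta(u,u)=1$. If $C_\nu$ is the matrix of multiplication by $\phi_\nu$ in the flat basis, then $C_\nu u=\lambda_\nu u$, where $\lambda_\nu$ is the restriction of the function $\phi_\nu$ to the sheet. Differentiate $\lambda_\nu=\eta(C_\nu u,u)$. Since $C_\nu$ is self-adjoint and $\eta(\partial_\kappa u,u)=0$, we find
$$\partial_\kappa\lambda_\nu=\eta\big((\partial_\kappa C_\nu)u,u\big).$$
By (\ref{product}), $\partial_\kappa C_\nu=\partial_\nu C_\kappa$. Hence $\sum\lambda_\nu\,\di t_\nu$ is closed.
\end{proof}

\section{Space of tri-polynomials}\label{tri}

In \cite{R} the polynomials $P_1,P_2,P_3$ are monic in $x$, $y$ and $\mathrm e^dz$ respectively, and $\mathrm e^d\in\C^*$ is a parameter. We use the variables $(x_1,x_2,x_3)=(x,y,\mathrm e^dz)$ and $Q=\mathrm e^d$, and write the constant term separately. Then $M=M_{p,q,r}$ is the space $\C^{\mu-1}\times\C^*$ of parameters $(s,Q)$ of
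$$F(x;s,Q)=-Q^{-1}x_1x_2x_3+s_0+\sum_{i=1}^3P_i(x_i),\qquad P_i(x_i)=x_i^{a_i}+\sum_{l=1}^{a_i-1}s_{i,l}\,x_i^l.$$
This function is homogeneous of degree $1$ for
$$\deg x_i=1/a_i,\qquad\deg s_0=1,\qquad\deg s_{i,l}=1-l/a_i,\qquad\deg Q=\chi,$$
and the Euler vector field of $M$ generates this grading. The product is defined through the Kodaira-Spencer map
$$T_FM\to\Jac(F)=\C[x]/(\partial_{x_1}F,\partial_{x_2}F,\partial_{x_3}F),\qquad\partial\mapsto[\partial F].$$
Its bijectivity will come out of our proof. It sends $\partial_{s_0}$, $\partial_{s_{i,l}}$ and $Q\partial_Q$ to $1$, $x_i^l$ and $w:=Q^{-1}x_1x_2x_3$ respectively.

The metric is $(\partial,\partial')=\rho(\partial F\,\partial'F)$, where $\rho(\varphi)$ is the global residue of $\varphi\,\di x\wedge\di y\wedge\di z/(\partial_xF\,\partial_yF\,\partial_zF)$. As in \cite{R}, it is oriented so that $(\partial_{s_0},\partial_d)=1$. Explicitly, when all the critical points $\xi$ of $F$ are nondegenerate,
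\begin{equation}\label{residue}
\rho(\varphi)=-\sum_\xi\frac{\varphi(\xi)}{Q^2\Hess F(\xi)},
\end{equation}
where $\Hess F$ is the Hessian determinant in $x_1,x_2,x_3$, so that $Q^2\Hess F$ is the one in $x,y,z$.

\vspace{0.5cm}

We need two elementary lemmas. The first recognizes tri-polynomials. It is a graded form of the usual versality argument (compare \cite{ACHL}).

\begin{lemma}\label{normal}
Let $P\in R[x]$ be homogeneous of degree $1$, and suppose that each $x_i^{a_i}$ has coefficient $1$ in $P$. Then some $R$-algebra automorphism of $R[x]$ transforms $-Q^{-1}x_1x_2x_3+P$ into $F(x;s(t,Q),Q)$, where $s_0(t,Q)$ and $s_{i,l}(t,Q)$ are homogeneous elements of $R$ of degrees $1$ and $1-l/a_i$.
\end{lemma}
\begin{proof}
Call a term of $P$ mixed if it contains at least two of $x_1,x_2,x_3$. Choose a mixed term $Q^nm\,x_jx_k$ with $n$ minimal, where $m$ is a scalar multiple of a monomial in $x$ and $t$. Then $Q^{n+1}m$ has degree $1/a_i$, and it cannot contain $x_i$ because $\deg Q>0$. So
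$$x_i\mapsto x_i+Q^{n+1}m$$
is a graded automorphism. Its effect on $-Q^{-1}x_1x_2x_3$ cancels the chosen term, and it changes $P$ only by a multiple of $Q^{n+1}$. In particular the coefficients of $x_1^{a_1},x_2^{a_2},x_3^{a_3}$, which are constants, do not change. Finitely many such steps raise the minimal $n$. Since $n\chi\leq1$, eventually no mixed term is left.
\end{proof}

The second lemma recognizes the residue. Its proof uses the Bezoutian, in the manner of Scheja and Storch \cite{SS}.

\begin{lemma}\label{trace}
Let $F$ be a tri-polynomial whose critical points are all nondegenerate. Let $\epsilon$ be a linear form on $\Jac(F)$ with $\epsilon(w)=1$ and $\epsilon(x_i^l)=0$ for all $i$ and $0\leq l<a_i$. Then $\epsilon=\rho$.
\end{lemma}
\begin{proof}
Here $s$ and $Q$ are numbers, and degrees refer to $\deg x_i=1/a_i$ alone. The relations $x_jx_k=QP_i'(x_i)$ rewrite any mixed monomial in terms of monomials of smaller degree. So $\epsilon$ kills every monomial of degree less than $1$, and also each $x_jx_k$. Since $w=x_iP_i'(x_i)$ in $\Jac(F)$, we have $\epsilon(a_ix_i^{a_i})=1$.

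Fix a critical point $\xi$, and put
$$m_i=\frac{x_i+\xi_i}2,\qquad D_i=\frac{P_i'(x_i)-P_i'(\xi_i)}{x_i-\xi_i}.$$
The gradient of $F$ at $x$ equals $S(x)(x-\xi)$, where $S$ is the symmetric matrix with $S_{ii}=D_i$ and $S_{ij}=-m_k/Q$. Hence $\det S$ vanishes at every other critical point, and its value at $\xi$ is $\Hess F(\xi)$. In other words $\det S=\Hess F(\xi)\,e_\xi$ in $\Jac(F)$, where $e_\xi$ is the idempotent of $\xi$. Now apply $\epsilon$ to
$$Q^2\det S=Q^2D_1D_2D_3-\sum_iD_im_i^2-2Q^{-1}m_1m_2m_3.$$
The first term has degree at most $\sum(1-2/a_i)=1-2\chi<1$, and gives $0$. If $i\in I$, the leading term of $D_im_i^2$ is $\frac14a_ix_i^{a_i}$, so $\epsilon(D_im_i^2)=\frac14$. If $i\notin I$, then $D_i=0$. Finally
$$\epsilon(2Q^{-1}m_1m_2m_3)=\frac14\Big(\epsilon(w)+\sum_iP_i'(\xi_i)\,\epsilon(x_i)\Big)=\frac14\big(1+(3-|I|)\big).$$
The total is $Q^2\Hess F(\xi)\,\epsilon(e_\xi)=-1$. By (\ref{residue}), $\epsilon$ and $\rho$ agree on the basis $\{e_\xi\}$.
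\end{proof}

\section{The mirror theorem}

We now integrate the form $\theta$ in the coordinates of Proposition \ref{coordinates}.

\begin{prop}\label{family}
There is a polynomial $P$ satisfying the hypotheses of Lemma \ref{normal} such that, for $\tilde F=-Q^{-1}x_1x_2x_3+P$, the assignment $x_i\mapsto X_i$ induces an isomorphism of $R[Q^{-1}]$-algebras
$$A:=R[Q^{-1}][x]\big/(\partial_{x_1}\tilde F,\partial_{x_2}\tilde F,\partial_{x_3}\tilde F)\longrightarrow H[Q^{-1}]$$
which sends $\partial_\nu\tilde F$ to $\phi_\nu$ for every $\nu$.
\end{prop}
\begin{proof}
On $L$ we have $\di W=\sum Y_i\,\di X_i-W\,\di Q/Q$, and $Y_i=t_i=1$ for $i\notin I$. Therefore
\begin{equation}\label{beta}
\beta:=\theta+\di\Big(W-\sum_{i=1}^3t_iX_i\Big)=\sum_{i\in I}(Y_i-t_i)\,\di X_i+\sum_{t_\nu\in t'}\phi_\nu\,\di t_\nu+(\omega-W)\frac{\di Q}Q.
\end{equation}
This form is closed by Lemma \ref{closed}, and it is homogeneous of degree $1$. By Cartan's formula $\beta=\di G$, where $G$ is the contraction of $\beta$ with the vector field that generates the grading:
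$$G=\sum_{i\in I}\frac1{a_i}X_i(Y_i-t_i)+\sum_{t_\nu\in t'}(\deg t_\nu)\,t_\nu\phi_\nu+\chi\,(\omega-W).$$
By Proposition \ref{coordinates}, $G$ lies in $B$, so it is a polynomial in the coordinates $X_i$ $(i\in I)$, $t'$, $v$. If $|I|<3$, the last term of (\ref{beta}) is zero, and so $G$ does not involve $v=\omega$. In every case, then, we may regard $G$ as a polynomial $G(x,t',Q)$, homogeneous of degree $1$, which is free of the $x_i$ with $i\notin I$, and also free of $Q$ if $|I|<3$. Comparing coefficients in (\ref{beta}), we have at $x=X$
\begin{equation}\label{partials}
\partial_{x_i}G=Y_i-t_i\quad(i=1,2,3),\qquad\partial_\nu G=\phi_\nu\quad(t_\nu\in t'),\qquad Q\partial_QG=\omega-W.
\end{equation}
For the variables just excluded from $G$, both sides are zero.

Put $P=\sum_{i=1}^3t_ix_i+G$. For $i\notin I$, the coefficient of $x_i^{a_i}=x_i$ is $t_i=1$. For $i\in I$, let $c$ be the coefficient of $x_i^{a_i}$, and set $t=0$, $Q=0$ in the first equation of (\ref{partials}). Mixed monomials in the $X$'s vanish there. Comparing the coefficients of $\phi_{i,a_i-1}$, by (\ref{cup}) and Lemma \ref{modQ} b), gives $a_ic=a_i$. So $P$ satisfies the hypotheses of Lemma \ref{normal}.

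By (\ref{partials}), the substitution $x=X$ kills
\begin{equation}\label{critical}
\partial_{x_i}\tilde F=-Q^{-1}x_jx_k+t_i+\partial_{x_i}G,
\end{equation}
so it defines a homomorphism $\pi:A\to H[Q^{-1}]$. This sends $\partial_{t_i}\tilde F=x_i$ to $X_i$ for $i\in I$, sends $\partial_\nu\tilde F=\partial_\nu G$ to $\phi_\nu$ for $t_\nu\in t'$, and sends $\partial_\tau\tilde F=w+Q\partial_QG$ to $\omega$.

It remains to invert $\pi$. Define $\sigma:B\to A$ on the free generators by $X_i\mapsto x_i$ $(i\in I)$ and $t'\mapsto t'$, with $v\mapsto Q$ if $|I|=3$ and $v\mapsto w$ otherwise. For $i\notin I$, the vanishing of (\ref{critical}) in $A$ gives $x_jx_k=Q$, and hence $x_i=w$. So in all cases $\sigma(X_i)=x_i$ for every $i$, and $\sigma(Q)=Q$. Thus $\sigma$ extends to $B[Q^{-1}]=H[Q^{-1}]$, and $\pi\sigma$ is the identity. Also $\sigma$ is onto, because (\ref{critical}) expresses each $t_i$ in $A$ through $x$, $t'$ and $Q^{\pm1}$. Hence $\pi$ is an isomorphism.
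\end{proof}

\begin{proof}[Proof of Theorem \ref{mirror}]
Apply Lemma \ref{normal} to $\tilde F$, and define
$$\Psi:N\to M,\qquad(t,Q)\mapsto(s(t,Q),Q).$$
By the chain rule, a parameter-dependent change of the variables $x$ respects the Jacobian ideal, and respects the derivatives along the parameters modulo that ideal. So Proposition \ref{family} says that, at every point $n\in N$, the composition
$$T_nN\xrightarrow{\ \di\Psi\ }T_{\Psi(n)}M\longrightarrow\Jac\big(F(\,\cdot\,;\Psi(n))\big)$$
with the Kodaira-Spencer map is an isomorphism of algebras. Since $\dim N=\dim M$, both arrows are bijective.

In particular $\det(\partial s/\partial t)\in R$ is nonzero. It is homogeneous of degree $0$, so it is a constant. Thus the $\mu$ homogeneous elements $s_0,s_{i,l},Q$ of $R$ have independent linear parts, and by induction on the degree they generate $R$. Hence $\Psi$ is a graded polynomial isomorphism. It follows that the Kodaira-Spencer map is bijective on all of $M$, and that $\Psi$ identifies the products, the units and the Euler vector fields.

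Finally, $\eta(\partial,\partial')$ is the value of the $1$-form $\eta(1,\cdot)=\di Q/Q$ on the product of $\partial$ and $\partial'$. As $\Psi$ preserves $Q$, it carries this form to the form $\di Q/Q$ on $M$. Viewed as a linear form on $\Jac(F)$, the latter vanishes on $x_i^l$ for $0\leq l<a_i$ and takes the value $1$ on $w$. By Lemma \ref{trace} it equals $\rho$ wherever $\Jac(F)$ is semisimple, which is a dense set by Lemma \ref{closed}. The critical locus is isomorphic to $L$, hence finite over $M$, so the global residue is holomorphic in $(s,Q)$. Therefore $\Psi$ identifies $\eta$ with the residue pairing everywhere.

All the structures on $M$ thus correspond under $\Psi$ to those of the Frobenius manifold $N$. So $M$ is a Frobenius manifold and $\Psi$ is an isomorphism.
\end{proof}

The proof also computes the mirror map, as the following illustration shows.

\begin{example}
Let $(p,q,r)=(2,3,3)$, and write $b=t_{2,2}$ and $c=t_{3,2}$. The potential listed in \cite{R} gives
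\begin{align*}
Y_1-t_1&=2X_1+4Q^3,\\
Y_2-t_2&=3X_2^2+2bX_2+\tfrac16b^2-3Q^2c-6Q^2X_3,\\
\omega-W&=12Q^3X_1-12Q^2X_2X_3-6Q^2(cX_2+bX_3)-4Q^2bc+36Q^6,
\end{align*}
and $Y_3-t_3$ is obtained by exchanging the two points of order $3$. These are the derivatives (\ref{partials}) of
\begin{align*}
G={}&x_1^2+4Q^3x_1+x_2^3+bx_2^2+\big(\tfrac16b^2-3Q^2c\big)x_2+x_3^3+cx_3^2+\big(\tfrac16c^2-3Q^2b\big)x_3\\
&-6Q^2x_2x_3+t_0-2Q^2bc+6Q^6.
\end{align*}
The single substitution $x_1\mapsto x_1-6Q^3$ removes the mixed term from $\tilde F$. We read off
$$s_0=t_0-2Q^2bc-6Q^3t_1+18Q^6,\qquad s_{1,1}=t_1-8Q^3,$$
$$s_{2,1}=t_2+\tfrac16b^2-3Q^2c,\qquad s_{2,2}=b,\qquad s_{3,1}=t_3+\tfrac16c^2-3Q^2b,\qquad s_{3,2}=c.$$
Inverting these formulas gives flat coordinates on $M_{2,3,3}$.
\end{example}

\end{document}
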